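\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=30truemm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ima}{Im}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}

\title{Rational points on K3 surfaces over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Brandhorst--Takada and
Auel--Engel--Kedlaya--Shaikh that a K3 surface over a finite field with at
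least $13$ elements has a rational point. The earlier proofs rest on computer
enumerations. Ours can be checked by hand. It compares two bounds for the
determinant of a single lattice: one comes from the inequality of arithmetic
and geometric means, and the other from the Eisenstein series of weight $14$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be an ordinary K3 surface over $\bF_q$. The work of Nygaard, Yu and
Taelman \cite{Nyg83,Yu12,Tae20} realizes the Frobenius of $X$ as an
endomorphism $F$ of the K3 lattice $\Lambda$. We reverse the sign of the
intersection form, so that $\Lambda$ is even unimodular of signature $(19,3)$,
and we write $Q(x)\coloneqq(x,x)/2$. The sublattice
\[
L\coloneqq\{x\in\Lambda\mid Fx=-qx\}
\]
is then positive definite and has no \emph{roots}, that is, no vectors with
$Q(x)=1$. This paper bounds $\det L$ from both sides, and shows that the two
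bounds are incompatible if $q\geq13$ and $X$ is \emph{pointless}, meaning that
$X(\bF_q)=\emptyset$.

The argument runs as follows. The determinant of $L$ is at most
$q\prod|1+\alpha|$, where $\alpha$ ranges over the eigenvalues of $q^{-1}F$
other than $-1$. The point count determines $\sum|1+\alpha|^2$, so for a
pointless surface we get an upper bound in terms of $q$ and $\rk L$ alone. For
the lower bound, we average the theta series of $L$ over the modular group in
weight $14$. The result can only be the Eisenstein series $E_{14}$. Comparing
one Fourier coefficient expresses $24$ as a sum of nonnegative terms, one of
which is an explicit multiple of $(\det L)^{-1/2}$.

Pointless K3 surfaces arise in a conjecture of Bernasconi and Filipazzi
\cite{BF25}. It predicts that, in each dimension, all smooth projective
geometrically integral varieties with nef anticanonical class have a rational
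point once the finite ground field is large enough. In dimension two only K3
surfaces can fail to have one \cite[\S3]{BF25}, and the Weil bounds settle the
case $q\geq23$. The exact threshold was found by Brandhorst and Takada
\cite[Theorem 1.2]{BT26} and, independently, by Auel, Engel, Kedlaya and Shaikh
\cite{AEKS26}. Their theorem is the one we reprove.

\begin{theorem}\label{th:main}
Let $q\geq13$ be a prime power, and let $X$ be a K3 surface over $\bF_q$. Then
$X(\bF_q)\neq\emptyset$.
\end{theorem}

Both papers also give pointless examples for each $q\leq11$, which we do not
revisit. The proof of Theorem \ref{th:main} in \cite{BT26} enumerates lattices
with a Frobenius action, and took roughly a century of CPU time. The proof in
\cite{AEKS26} is much lighter. It lists about $68\,000$ Weil polynomials and
eliminates them in four stages, using linear programming bounds with numerical
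certificates, the geometry of classes of square $-2$, $0$ and $2$,
overlattices, and embeddings into Niemeier lattices. More recently, Kedlaya
\cite{Ked26} has determined the two smallest determinants of positive definite
even lattices without roots in each rank up to $23$, by a computer-assisted
analysis of individual genera.

Our proof enumerates no polynomials, genera or lattices, and uses no result of
these papers. It rests on the following bound, which we prove from scratch.

\begin{theorem}\label{th:lower}
Let $L\subset\Lambda$ be a primitive positive definite sublattice without
roots. Put $K\coloneqq L^\perp$ and $k\coloneqq14-\frac12\rk L$. For $j\geq1$,
let $\rho_j$ be the proportion of the elements $y\in K/jK$ that satisfy
$Q(y)\equiv1\bmod j$. Then
\[
\sqrt{\det L}\;\geq\;\frac{(2\pi)^k}{24\,\zeta(3)\,\Gamma(k)}
\Bigl(1+\frac{\rho_2}{4}+\frac{\rho_3}{9}\Bigr).
\]
\end{theorem}

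The embedding into $\Lambda$ matters here. In rank $16$ the theorem gives
$\det L\geq316$, whereas the Barnes--Wall lattice has no roots and has
determinant $256$. So this inequality cannot follow from a sphere packing
bound.

\begin{remark}
The idea of playing the absence of roots in $L$ against an upper bound for
$\det L$ is taken from \cite[\S7]{BT26}, \cite{AEKS26} and \cite{AS26}. In
particular, Lemma \ref{lem:no-roots} is well known and goes back in substance
to Nikulin. Lemma \ref{lem:det} is a weak form of a result that Auel and Shaikh
\cite{AS26} deduce from the Artin--Tate formula; we give a direct proof.

The identity behind Theorem \ref{th:lower} is an instance of a known principle:
the constant term of a modular form of negative weight is obtained by pairing
its principal part with an Eisenstein series \cite{RZ38,Bor99,BK01}. The form
in question is the vector-valued theta series of $L$ divided by $\Delta$, which
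underlies the quasi-pullback construction of \cite{BKPS98}. That the Eisenstein
coefficients have constant sign is a familiar tool for Borcherds products; see
e.g.\ \cite{OS18}. For Poincar\'e averages of a general Fourier series, see
\cite{Wil18}. What we add is the explicit bound for sublattices of $\Lambda$,
and the observation that it reduces Theorem \ref{th:main} to the inequality of
arithmetic and geometric means.
\end{remark}

The paper is arranged as follows. In \S\ref{sec:taelman} we state the part of
Taelman's theorem that we need. The upper bound for $\det L$ is obtained in
\S\ref{sec:upper}. In \S\ref{sec:lower}, which involves no geometry, we prove
Theorem \ref{th:lower}. In \S\ref{sec:comparison} we compare the two bounds and
deduce Theorem \ref{th:main}.

\subsection*{Use of AI}
This paper was written by an AI model. No mathematical software was used.

\section{Taelman's theorem}\label{sec:taelman}

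We fix a power $q$ of a prime $p$. As above, $\Lambda$ is an even unimodular
lattice of signature $(19,3)$, and $Q(x)=(x,x)/2$. The dual of a lattice $M$ is
denoted by $M^\vee$, and the zero lattice has determinant $1$. If
$L\subset\Lambda$ is a primitive nondegenerate sublattice and $K=L^\perp$, then
$|\det L|=|\det K|$, and the orthogonal projections give exact sequences
\begin{equation}\label{eq:exact}
0\to L\to\Lambda\to K^\vee\to0,\qquad 0\to K\to\Lambda\to L^\vee\to0;
\end{equation}
see e.g.\ \cite[Chapter 14]{Huy16}.

A K3 surface $X$ over $\bF_q$ is ordinary exactly when
$\#X(\bF_q)\not\equiv1\bmod p$. In particular, pointless K3 surfaces are
ordinary. The Betti cohomology of the canonical lift of an ordinary K3 surface
carries the following structure.

\begin{theorem}[{\cite[Theorem B and \S3]{Tae20}, \cite{Nyg83,Yu12}}]
\label{th:taelman}
Let $X$ be an ordinary K3 surface over $\bF_q$. There is an endomorphism $F$ of
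$\Lambda$ with the following properties, where $f\coloneqq q^{-1}F$.
\begin{itemize}
\item[\textup{(T1)}] The map $f$ is an isometry of $\Lambda_\bQ$, and its
complex eigenvalues have absolute value $1$.
\item[\textup{(T2)}] We have $\#X(\bF_q)=1+q\Tr(f)+q^2$.
\item[\textup{(T3)}] We have
$\Lambda\otimes\bZ_p=\Lambda^0\oplus\Lambda^1\oplus\Lambda^2$, where the
summands have ranks $1$, $20$, $1$ and satisfy $F\Lambda^i=q^i\Lambda^i$.
\item[\textup{(T4)}] The vectors of $\Lambda$ fixed by some positive power of
$f$ form a lattice that is identified with $\NS(X_{\overline{\bF}_q})$, with
the sign of the intersection form reversed, in such a way that $f$ preserves
the ample cone.
\end{itemize}
\end{theorem}

This holds for every $p$. It is only the construction of Taelman's functor, and
does not involve his hypothesis on semi-stable reduction.

\section{The anti-invariant part}\label{sec:upper}

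In this section we fix an ordinary K3 surface $X$ over $\bF_q$ and take $f$ as
in Theorem \ref{th:taelman}. Put
\[
L\coloneqq\{x\in\Lambda\mid fx=-x\},\qquad K\coloneqq L^\perp,\qquad
s\coloneqq21-\rk L.
\]
The sublattice $L$ is primitive. Our aim is to bound its determinant from
above.

\begin{lemma}\label{lem:no-roots}
The lattice $L$ is positive definite and has no roots. In particular,
$2\leq s\leq21$. Moreover, $f$ fixes a nonzero vector of $K_\bQ$.
\end{lemma}

\begin{proof}
By (T4), the $f$-orbit of an ample class is finite, and its sum $h$ is an ample
rational class with $fh=h$. An element $x\in L$ is fixed by $f^2$, so it is a
divisor class. It is orthogonal to $h$ because $(x,h)=(fx,fh)=-(x,h)$. Hence
$h\in K_\bQ$, and $L$ is positive definite by the Hodge index theorem. This
forces $\rk L\leq19$. If $x\in L$ were a root, then $x$ or $-x$ would be
effective by Riemann--Roch, contradicting $(x,h)=0$.
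\end{proof}

It follows that $\Lambda_\bQ=L_\bQ\oplus K_\bQ$. The map $1+f$ vanishes on the
first summand and restricts to an automorphism of the second.

\begin{lemma}\label{lem:det}
We have $\det L\leq q\,\bigl|\det(1+f\mid K_\bQ)\bigr|$.
\end{lemma}

\begin{proof}
Let $\Lambda'\coloneqq\{x\in\Lambda\mid fx\in\Lambda\}$. It contains
$q\Lambda$, and (T3) gives
$\Lambda'\otimes\bZ_p=q\Lambda^0\oplus\Lambda^1\oplus\Lambda^2$. Thus
$\Lambda'$ has index $q$ in $\Lambda$. By \eqref{eq:exact}, its projection
$M\subset K^\vee$ has index at most $q$. Now
\[
(1+f)M=(1+f)\Lambda'\subset\Lambda\cap K_\bQ=K,
\]
and therefore
\[
\det L=[K^\vee:K]\leq[K^\vee:(1+f)M]
=[K^\vee:M]\cdot\bigl|\det(1+f\mid K_\bQ)\bigr|.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:upper}
Suppose that $X$ is pointless and $q\geq13$. Then $\det L\leq A(s)$, where
\[
A(s)\coloneqq32\Bigl(\frac{63}{8s}\Bigr)^{s/2}\quad(s\leq3),\qquad
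A(s)\coloneqq26\Bigl(\frac{180}{13s}\Bigr)^{s/2}\quad(s\geq4).
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:no-roots}, we can list the eigenvalues of $f$ on $K_\bQ$ as
$1,\alpha_1,\dots,\alpha_s$. By (T2), we have
$-q-q^{-1}=\Tr(f)=s-20+\sum_i\alpha_i$. Since $|\alpha_i|=1$, this gives
\[
\sum_{i=1}^s|1+\alpha_i|^2=2(20-q-q^{-1})\eqqcolon\sigma(q).
\]
In particular, $0<\sigma(q)\leq4s$. Lemma \ref{lem:det} and the inequality of
arithmetic and geometric means yield
\[
\det L\leq2q\prod_{i=1}^s|1+\alpha_i|
\leq2q\Bigl(\frac{\sigma(q)}{s}\Bigr)^{s/2}.
\]
Both $\sigma(q)$ and $q\sigma(q)$ are decreasing for $q\geq10$, and $s\geq2$.
Hence the right-hand side is at most its value at $q=13$, where
$\sigma(13)=180/13$. If $s\leq3$, then $\sigma(q)\leq12<\sigma(13)$. In this
case $q\geq16$, and we use the value at $q=16$, where $\sigma(16)=63/8$.
\end{proof}

\section{Lattices without roots}\label{sec:lower}

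In this section $L$ is any primitive positive definite sublattice of $\Lambda$,
and $K\coloneqq L^\perp$. We put $k\coloneqq14-\frac12\rk L$, so that
$k\geq9/2$, and we write $e(z)\coloneqq\exp(2\pi iz)$. We will deduce Theorem
\ref{th:lower} from an exact formula for the number of roots of $L$.

\subsection{Gauss sums}
Using \eqref{eq:exact}, choose for each $v\in L^\vee$ a vector
$\tilde v\in\Lambda$ that projects to $v$, with $\tilde0=0$. For integers
$j\geq1$ and $d$, define
\[
g_v(d/j)\coloneqq\frac{1}{|K/jK|}\sum_{y\in K/jK}
e\Bigl(-\frac dj\,Q(\tilde v+y)\Bigr).
\]
This is the mean value of a periodic function on $K$. It depends only on $v$
and on the class of $d/j$ in $\bQ/\bZ$, and it has absolute value at most $1$.
Let $\rho_j(v)$ be the proportion of the elements $y\in K/jK$ with
$Q(\tilde v+y)\equiv1\bmod j$. By orthogonality of characters,
\begin{equation}\label{eq:orth}
\sum_{d\bmod j}e(d/j)\,g_v(d/j)=j\,\rho_j(v).
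\end{equation}
The embedding into $\Lambda$ allows us to replace the Gauss sums of $L$ by
these averages over $K$.

\begin{lemma}\label{lem:gauss}
For coprime integers $c\geq1$ and $d$, and for $v\in L^\vee$, we have
\[
\sum_{x\in L/cL}e\Bigl(\frac dc\bigl(Q(x)+(x,v)\bigr)\Bigr)=c^{11}g_v(d/c).
\]
\end{lemma}

\begin{proof}
For each prime $\ell$, an even unimodular $\bZ_\ell$-lattice is determined by
its rank and determinant \cite[Chapter 15]{CS99}. Since $\det\Lambda=-1$, the
form $Q$ on $\Lambda/c\Lambda$ is therefore equivalent to
$x_1y_1+\dots+x_{11}y_{11}$. Hence
$\sum_{x\in\Lambda/c\Lambda}e(dQ(x)/c)=c^{11}$. We now evaluate
\[
\frac1{|K/cK|}\sum_{y\in K/cK}\;\sum_{x\in\Lambda/c\Lambda}
e\Bigl(\frac dc\bigl(Q(x)+(x,\tilde v+y)\bigr)\Bigr)
\]
in two ways. Averaging over $y$ first leaves only those $x$ that map to zero in
$K^\vee/cK^\vee$. They form the subgroup $L/cL$, because the first sequence in
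\eqref{eq:exact} splits. This gives the left-hand side. Summing over $x$ first
gives the right-hand side, because
$Q(x)+(x,\tilde v+y)=Q(x+\tilde v+y)-Q(\tilde v+y)$.
\end{proof}

\subsection{The number of roots}

\begin{proposition}\label{prop:roots}
Let $R$ be the number of roots of $L$. Then
\[
24+R=\frac{(2\pi)^k}{\zeta(3)\,\Gamma(k)\sqrt{\det L}}
\sum_{\substack{v\in L^\vee\\ Q(v)<1}}\bigl(1-Q(v)\bigr)^{k-1}
\sum_{j\geq1}\frac{\rho_j(v)}{j^2}.
\]
\end{proposition}

\begin{proof}
Let $\theta(\tau)\coloneqq\sum_{x\in L}e(Q(x)\tau)=1+R\,e(\tau)+\cdots$ for
$\Ima\tau>0$. Consider the Poincar\'e series
\[
P(\tau)\coloneqq\theta(\tau)+\sum_{c\geq1}\;
\sum_{\substack{d\in\bZ\\ \gcd(c,d)=1}}
(c\tau+d)^{-14}\,\theta\Bigl(\frac{a\tau+b}{c\tau+d}\Bigr).
\]
Here $a,b$ are integers with $ad-bc=1$; their choice is irrelevant since
$\theta$ has period $1$.

We first expand a single term. Put $z\coloneqq\tau+d/c$, so that
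$\frac{a\tau+b}{c\tau+d}=\frac ac-\frac1{c^2z}$. Splitting $L$ into classes
modulo $cL$ and applying Poisson summation, we obtain
\begin{align*}
\theta\Bigl(\frac{a\tau+b}{c\tau+d}\Bigr)
&=\sum_{x\in L/cL}e\Bigl(\frac{aQ(x)}c\Bigr)
  \sum_{u\in L}e\Bigl(-\frac{Q(u+x/c)}z\Bigr)\\
&=\frac{(z/i)^{14-k}}{\sqrt{\det L}}\sum_{v\in L^\vee}e\bigl(Q(v)z\bigr)
  \sum_{x\in L/cL}e\Bigl(\frac{aQ(x)+(x,v)}c\Bigr),
\end{align*}
where powers of $z/i$ are taken with the principal branch. As
$ad\equiv1\bmod c$, the substitution $x\mapsto dx$ turns the last sum into the
one in Lemma \ref{lem:gauss}. Since $(c\tau+d)^{14}=-c^{14}(z/i)^{14}$, it
follows that
\begin{equation}\label{eq:expansion}
\theta(\tau)-P(\tau)=\frac1{\sqrt{\det L}}\sum_{c,d}\frac{(z/i)^{-k}}{c^3}
\sum_{v\in L^\vee}g_v(d/c)\,e\bigl(Q(v)z\bigr).
\end{equation}

We next identify $P$. Fix $\varepsilon>0$, and let $\Ima\tau\geq\varepsilon$.
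The sum over $v$ in \eqref{eq:expansion} is dominated by
$\sum_v\exp(-2\pi\varepsilon Q(v))$. As $d$ runs through one residue class
modulo $c$, the point $z$ runs through a translate of $\bZ$, so that
$\sum|z|^{-k}=O((\Ima\tau)^{1-k})$ with a constant depending only on
$\varepsilon$ and $k$. There are at most $c$ classes, and $\sum_cc^{-2}$
converges. Hence \eqref{eq:expansion} converges absolutely and locally
uniformly, and tends to $0$ as $\Ima\tau\to\infty$. By construction, $P$ is the
sum of the weight $14$ translates of $\theta$ over the cosets of the upper
triangular subgroup of $\SL_2(\bZ)$. It is therefore a holomorphic modular form
of weight $14$ for $\SL_2(\bZ)$ with constant term $1$. The space of modular
forms of this weight has dimension one \cite[Chapter VII]{Ser73}, so
\[
P=E_{14}=1-24\,e(\tau)-\cdots.
\]

Finally, we multiply \eqref{eq:expansion} by $e(-\tau)=e(d/c)\,e(-z)$ and
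integrate from $\tau=i$ to $\tau=i+1$. The left-hand side gives $R+24$. On the
right-hand side, the terms with $d$ in one residue class modulo $c$ combine
into an integral over the whole line $\Ima z=1$. Fourier inversion applied to
$\int_0^\infty m^{k-1}e(mz)\,\mathrm{d}m=\Gamma(k)(2\pi z/i)^{-k}$ shows that
\[
\int_{\Ima z=1}(z/i)^{-k}e(-mz)\,\mathrm{d}z=
\begin{cases}
(2\pi)^km^{k-1}/\Gamma(k)&\text{if $m>0$,}\\
0&\text{if $m\leq0$.}
\end{cases}
\]
Taking $m=1-Q(v)$, we get
\[
24+R=\frac{(2\pi)^k}{\Gamma(k)\sqrt{\det L}}
\sum_{\substack{v\in L^\vee\\ Q(v)<1}}\bigl(1-Q(v)\bigr)^{k-1}
\sum_{c\geq1}\frac1{c^3}\sum_{d\in(\bZ/c\bZ)^\times}e(d/c)\,g_v(d/c).
\]
A reduced fraction with denominator $c$ can be written with denominator $j$
exactly when $c\mid j$. Hence $\zeta(3)$ times the sum over $c$ and $d$ equals
\[
\sum_{j\geq1}\frac1{j^3}\sum_{d\bmod j}e(d/j)\,g_v(d/j),
\]
which is $\sum_{j\geq1}\rho_j(v)/j^2$ by \eqref{eq:orth}.
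\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lower}]
Apply Proposition \ref{prop:roots} with $R=0$. All terms on the right-hand side
are nonnegative. Keep those with $v=0$ and $j\leq3$, and note that
$\rho_j(0)=\rho_j$ and $\rho_1=1$.
\end{proof}

\begin{example}
As a check on the constants, take $L=E_8\oplus E_8$. Then $k=6$, only $v=0$
contributes, and $K$ is a sum of three hyperbolic planes. We have
$\rho_j=j^{-1}\prod_{\ell\mid j}(1-\ell^{-3})$, where $\ell$ runs over primes,
and so $\sum_j\rho_j/j^2=\zeta(3)/\zeta(6)$. Proposition \ref{prop:roots} gives
$24+R=(2\pi)^6/(5!\,\zeta(6))=504$, that is, $R=480$, as expected.
\end{example}

\subsection{The densities at \texorpdfstring{$2$ and $3$}{2 and 3}}
The next lemma will be needed only when $L$ has rank $16$ or $17$.

\begin{lemma}\label{lem:density}
Let $r\coloneqq\rk K$.
\begin{itemize}
\item[\textup{(i)}] If $3^{r-1}\nmid\det K$, then $\rho_3\geq2/9$.
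\item[\textup{(ii)}] If $r$ is odd and $2^{r+1}\nmid\det K$, then
$\rho_2\geq1/4$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The radical of $K/3K$ has dimension at most $r-2$, so the form $Q\bmod3$
has rank at least $2$. If the rank is $2$, then it is equivalent to $x_1x_2$ or
$x_1^2+x_2^2$, and $\rho_3$ is $2/9$ or $4/9$. If the rank is at least $3$,
then it has $x_1x_2$ as an orthogonal summand, and $x_1x_2$ takes each value in
$\bF_3$ on at least $2$ of the $9$ vectors.

(ii) Suppose that $(x,y)$ is odd for some $x,y\in K$. The identity
\[
Q(w+x+y)-Q(w+x)-Q(w+y)+Q(w)=(x,y)
\]
shows that $Q$ takes an odd value on every coset of the span of $x$ and $y$ in
$K/2K$. Hence $\rho_2\geq1/4$. If there are no such $x,y$, then $Q\bmod2$ is
linear, and $\rho_2=1/2$ unless $Q\bmod2$ vanishes. In the latter case, half
the Gram matrix of $K$ is an integral symmetric matrix of odd size with even
diagonal. Such a matrix is alternating modulo $2$, so its determinant is even.
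This gives $2^{r+1}\mid\det K$, contrary to the assumption.
\end{proof}

\section{Comparison of the two bounds}\label{sec:comparison}

For a lattice of rank $21-s$, the exponent in Theorem \ref{th:lower} is
$k=(s+7)/2$. Accordingly, we put
\[
B(s)\coloneqq\Bigl(\frac{(2\pi)^k}{24\,\zeta(3)\,\Gamma(k)}\Bigr)^2,
\qquad k=\frac{s+7}2.
\]
Table \ref{table:bounds} lists the seven values of $A$ and $B$ that we need.
Those of $B$ follow from $\zeta(3)=1.2020569\ldots$ and the formulas
\begin{gather*}
\sqrt{B(2)}=\frac{32\sqrt2\,\pi^4}{315\,\zeta(3)},\qquad
\sqrt{B(3)}=\frac{\pi^5}{18\,\zeta(3)},\qquad
\sqrt{B(21)}=\frac{\zeta(14)}{\zeta(3)}>\frac1{\zeta(3)},\\
B(s+2)=\Bigl(\frac{4\pi}{s+7}\Bigr)^2B(s).
\end{gather*}

\begin{table}[ht]
\caption{The values of $A(s)$, rounded up, and of $B(s)$, rounded down}
\label{table:bounds}
\begin{tabular}{c|ccccccc}
$s$    & 2     & 3     & 4     & 5     & 6     & 7     & 21\\
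\hline
$A(s)$ & 126   & 136.1 & 311.6 & 331.8 & 319.6 & 283.0 & 0.33\\
$B(s)$ & 135.5 & 200.0 & 264.2 & 315.8 & 344.8 & 346.4 & 0.69
\end{tabular}
\end{table}

\begin{lemma}\label{lem:compare}
Let $s$ be an integer with $2\leq s\leq21$ and $s\neq4,5$. Then $A(s)<B(s)$.
\end{lemma}

\begin{proof}
Table \ref{table:bounds} covers $s=2,3,6,7,21$. It remains to show that
$\log(B(s)/A(s))$ is concave on the real interval $[7,21]$. Up to an affine
function of $s$, it equals $\frac s2\log s-2\log\Gamma(k)$. Since
$(\log\Gamma)''(k)=\sum_{m\geq0}(k+m)^{-2}>1/k$, its second derivative is less
than $\frac1{2s}-\frac1{2k}$. This is at most $0$, because $k\leq s$ for
$s\geq7$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Suppose that $X$ is pointless. Then it is ordinary, and we take $L$, $K$ and
$s$ as in \S\ref{sec:upper}. Thus $2\leq s\leq21$ and $\rk K=s+1$. Put
$D\coloneqq\det L=|\det K|$. By Lemma \ref{lem:no-roots}, Theorem
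\ref{th:lower} applies to $L$. Together with Proposition \ref{prop:upper}, it
gives
\begin{equation}\label{eq:sandwich}
B(s)\leq B(s)\Bigl(1+\frac{\rho_2}4+\frac{\rho_3}9\Bigr)^2\leq D\leq A(s).
\end{equation}
By Lemma \ref{lem:compare}, we have $s=4$ or $s=5$.

Suppose that $s=4$. Then $265\leq D\leq311$, so $D$ is divisible by neither
$3^4$ nor $2^6$. Both parts of Lemma \ref{lem:density} apply, and
\eqref{eq:sandwich} gives
\[
D\geq264.2\,\Bigl(1+\frac1{16}+\frac2{81}\Bigr)^2>312,
\]
a contradiction.

Suppose that $s=5$. Then $316\leq D\leq331$, so $D$ is not divisible by $3^5$.
Lemma \ref{lem:density}(i) and \eqref{eq:sandwich} give
\[
D\geq315.8\,\Bigl(1+\frac2{81}\Bigr)^2>331.5,
\]
again a contradiction. Hence $X$ has an $\bF_q$-point.
\end{proof}

\end{document}
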